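\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem*{theoCohen}{Theorem~\ref{main.cohen}}
\newtheorem*{theoDiamond}{Theorem~\ref{main.diamond}}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\dem}{\mathsf d}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\FCA}{\mathrm{FCA}}
\newcommand{\CAp}{\mathrm{CA(part)}}
\newcommand{\FCAp}{\mathrm{FCA(part)}}
\newcommand{\dnon}{\diamondsuit(\mathrm{non}(\mathcal M))}
\newcommand{\pos}[2]{\|#1\|_{#2}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{Capturing Construction Schemes from One Cohen Real}
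\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one Cohen real adds construction schemes that are fully capturing with partitions, for every type in the extension, and that such schemes also exist under $\dnon$.
The main tool is a method for transferring capturing from one construction scheme to a scheme of another type.
We use it to determine the implications between the capturing axioms.
Partitions add no strength to capturing or to full capturing, capturing does not imply full capturing, and $N$-capturing on $e$ pieces implies $n$-capturing on $d$ pieces exactly when $d\leq e\lfloor (N-1)/(n-1)\rfloor$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Construction schemes were introduced by Todor\v{c}evi\'{c}~\cite{todor} as a way of building structures of size $\aleph_1$ from finite pieces.
They exist in ZFC, but many applications need a scheme that \emph{captures} uncountable $\Delta$-systems.
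Such schemes give Banach spaces without uncountable biorthogonal systems \cite{todor}, Suslin trees and gaps \cite{LT}, entangled sets, S-spaces and many other objects \cite{CGT,thesis}.
They exist under $\diamondsuit$ (see \cite{todor}, and \cite{CGT,thesis} for a detailed proof), and Kalajdzievski and Lopez~\cite{KL} proved that they are added by $\kappa\geq\aleph_1$ Cohen reals.
More recently Cruz Chapital~\cite{club} split capturing into two weaker properties, one following from $\clubsuit$ and the other from CH.

The axioms $\CA_n$, $\CA$ and $\FCA$ say that there are $n$-capturing, capturing and fully capturing schemes of every admissible type.
Each has a version with partitions, and the strongest of them all is $\FCAp$. The definitions are given below.
Section~\ref{cohen} contains our main result, which removes the restriction on $\kappa$ from the theorem of \cite{KL}.

\begin{theo}\label{main.cohen}
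For every $\kappa\geq1$, adding $\kappa$ Cohen reals forces $\FCAp$.
\end{theo}

The case $\kappa=1$ answers Problem~6.4.5 of \cite{thesis}.
It extends Shelah's theorem that a Cohen real adds a Suslin tree \cite{shelah}, since every $3$-capturing scheme yields such a tree \cite{LT}.
For the same reason a random real cannot replace the Cohen real, by a theorem of Laver~\cite{laver}.
As in Todor\v{c}evi\'{c}'s proof of Shelah's theorem \cite{pairs}, we use the Cohen real to modify an object that exists in ZFC.
The modification is described in Section~\ref{transfer}.

In Section~\ref{hier} we apply the same method to compare the axioms.
Let $\CA_n^d$ denote $n$-capturing for partitions into $d$ pieces, so that $\CA_n=\CA_n^1$ and $\CA_n(\mathrm{part})=\CA_n^\omega$.

\begin{theo}\label{main.hier}\leavevmode
\begin{enumerate}
\item $\FCA$ is equivalent to $\FCAp$. The existence of a single capturing scheme implies $\CAp$, so $\CA$ is equivalent to $\CAp$.
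\item It is consistent that $\CAp$ holds and no scheme with $n_k\to\infty$ is fully capturing.
\item Let $2\leq n,N<\omega$ and $1\leq d,e\leq\omega$. If
$$d\leq e\cdot\left\lfloor\frac{N-1}{n-1}\right\rfloor$$
(cardinal product), then $\CA_N^e$ implies $\CA_n^d$. Otherwise $\CA_N^e+\neg\CA_n^d$ is consistent.
\end{enumerate}
\end{theo}

This settles the questions at the end of \cite{KL}. The case $N<n$ of (3) is already in \cite{KL}.
In \cite{thesis} it is shown that capturing and capturing with partitions are different properties of a given scheme, and that a $2$-capturing scheme can coexist with Suslin's Hypothesis.
It is stated in passing in \cite{club} that none of the evident implications between the axioms can be reversed.
Part (1) shows that two of them can, because one is free to change the scheme.

In Section~\ref{diamond} we weaken $\diamondsuit$ to one of the parametrized diamonds of Moore, Hru\v{s}\'{a}k and D\v{z}amonja~\cite{MHD}.

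\begin{theo}\label{main.diamond}
$\dnon$ implies $\FCAp$.
\end{theo}

This answers the question raised with Problem~6.4.4 of \cite{thesis}.
It also answers Problem~6.4.2 there, since the principle $\diamondsuit^{\mathsf{Cohen}}$ implies $\dnon$ \cite[Appendix B]{CF}.

Our notation is that of Kunen~\cite{Kunen}.
A finite well-ordered set $F$ is identified with its increasing enumeration, so $F(x)$ is its element in \emph{position} $x<|F|$.
If $|E|=|F|$, the \emph{copy} in $F$ of a point or subset of $E$ is its image under the increasing bijection.
A \emph{$\Delta$-system} with root $s$ is a sequence of finite sets $s_\xi\supsetneq s$ with $s<s_\xi\setminus s<s_\eta\setminus s$ for $\xi<\eta$.

\begin{defi}
A \emph{type} $\tau=(m_k,n_k,r_k)_k$ consists of natural numbers such that $m_0=1$ and, for $k\geq1$,
$$n_k\geq2,\qquad r_k<m_{k-1},\qquad m_k=r_k+n_k(m_{k-1}-r_k),$$
and such that every $r<\omega$ equals $r_k$ for infinitely many $k$.
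A set $P\subseteq\omega$ is \emph{good} for $\tau$ if every $r$ equals $r_k$ for infinitely many $k\in P$.
A partition of $\omega$ is \emph{compatible} with $\tau$ if all of its pieces are good.
\end{defi}

In \cite{KL} it is also required that $n_k>k$. All our results hold under either convention.

For $k\geq1$ and $i<n_k$ define $\varphi_{k,i}:m_{k-1}\to m_k$ by
$$\varphi_{k,i}(x)=\begin{cases}x& x<r_k,\\ x+i(m_{k-1}-r_k)& x\geq r_k.\end{cases}$$
Let $F$ be a well-ordered set of size $m_k$.
Its \emph{pieces} are the sets $F_i=F[\varphi_{k,i}[m_{k-1}]]$ for $i<n_k$. They form a $\Delta$-system with root $R(F)=F[r_k]$.
The only \emph{$k$-face} of $F$ is $F$, and for $j<k$ the \emph{$j$-faces} of $F$ are the $j$-faces of its pieces.
A face of a face is a face, copies of faces are faces, and $m_j$ is a $j$-face of $m_k$.
An \emph{arrow} $m_j\to m_k$ is the increasing enumeration of a $j$-face of $m_k$.
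The following facts are well known (see \cite[Section 1]{KL}).

\begin{lemma}\label{faces}
Let $|F|=m_k$ and $j\leq k$.
\begin{enumerate}
\item The $j$-faces cover $F$, and any two of them meet in a common initial segment.
\item For every $j$-face $E$ and $\mu\in E$ there is a $j$-face $E^*$ that has the same elements $\leq\mu$ as $E$, and whose elements $\geq\mu$ form an interval of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=j$ being trivial.
For (1), if $E\subseteq F_i$ and $E'\subseteq F_{i'}$ with $i\neq i'$, then $E\cap E'$ is the intersection of $R(F)$ with the copies of $E$ and $E'$ in $F_0$.
For (2), let $E\subseteq F_i$. If $\mu\in R(F)$, replace $E$ by its copy in $F_0$ and $i$ by $0$.
Now the elements $\geq\mu$ of $F_i$ form an interval of $F$, and we apply the induction hypothesis in $F_i$.
\end{proof}

\begin{defi}
A \emph{construction scheme} of type $\tau$ on an infinite well-ordered set $Z$ is a family $\F=\bigcup_k\F_k$, with $\F_k\subseteq[Z]^{m_k}$, such that:
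\begin{enumerate}
\item every finite subset of $Z$ is contained in a member of $\F$;
\item any two members of $\F_k$ meet in a common initial segment;
\item for $k\geq1$, the pieces of a member of $\F_k$ belong to $\F_{k-1}$.
\end{enumerate}
Unless we say otherwise, $Z$ has order type $\omega_1$ and is identified with $\omega_1$.
\end{defi}

There is a scheme of every type on $\omega_1$ in ZFC \cite{todor,thesis}.
The members of $\F$ contained in $F\in\F$ are exactly the faces of $F$.
Indeed, if $E\in\F_j$ and $E\subseteq F$, then $E$ equals any $j$-face of $F$ containing $\max E$, by (2).
The next lemma is immediate from Lemma~\ref{faces}(1).

\begin{lemma}\label{glue}
Let $\mathcal D$ be a cofinal family of finite subsets of an infinite well-ordered set $Z$, each of size $m_k$ for some $k$.
If any two members of $\mathcal D$ are faces of a member of $\mathcal D$, then the faces of the members of $\mathcal D$ form a scheme on $Z$.
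\end{lemma}

In particular, the faces of the numbers $m_k$ form a scheme on $\omega$.

Given a scheme $\F$, a point $\alpha$ and $k<\omega$, choose $F\in\F_k$ containing $\alpha$ and put
$$(\alpha)_k=\{\xi\in F:\xi\leq\alpha\},\qquad (\alpha)^-_k=(\alpha)_k\setminus\{\alpha\},\qquad \pos{\alpha}{k}=|(\alpha)_k^-|.$$
These do not depend on $F$, and $(\alpha)_k$ increases with $k$.
Since copies of faces are faces, for $j\leq k$ the number $\pos{\alpha}{k}$ determines $\pos{\alpha}{j}$, and the set $(\alpha)_k^-$ determines $(\alpha)_j^-$.
For $k\geq1$ we say that $\alpha$ is \emph{free} at level $k$ if $\alpha\notin R(F)$, or equivalently if $\pos{\alpha}{k-1}\geq r_k$.
In that case $\Xi_\alpha(k)$ is the unique $i$ with $\alpha\in F_i$, and $\pos{\alpha}{k}=\varphi_{k,i}(\pos{\alpha}{k-1})$.

We often use the following consequence of the $\Delta$-system lemma.
Given finite sets $s_\xi$ $(\xi<\omega_1)$ and $k^*<\omega$, there are $k\geq k^*$, an uncountable $\Gamma\subseteq\omega_1$ and sets $D_\xi\in\F_k$ such that
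\begin{equation}\label{refine}
\begin{gathered}
(D_\xi)_{\xi\in\Gamma}\text{ is a $\Delta$-system, }\ s_\xi\subseteq D_\xi,\\
\text{and }D_\xi^{-1}[s_\xi]\text{ is the same for all }\xi\in\Gamma.
\end{gathered}
\end{equation}
This can be done for finitely many sequences $(s_\xi)$ at once.

\begin{defi}
A set $F$ of size $m_k$ \emph{captures} a $\Delta$-system $(s_i)_{i<n}$ with root $s$ if $2\leq n\leq n_k$, $s\subseteq R(F)$, and for each $i<n$ we have $s_i\setminus s\subseteq F_i\setminus R(F)$ and $s_i$ is the copy in $F_i$ of $s_0\subseteq F_0$.
If $F\in\F_k$, we say that the system is captured \emph{at level $k$}.
Points are captured if their singletons are.

For $h\in\{2,3,\ldots\}\cup\{*\}$ let $h(k)=h$ if $h$ is a number, and $h(k)=n_k$ if $h=*$.
A scheme $\F$ is \emph{$h$-capturing on $P\subseteq\omega$} if for every uncountable $\Delta$-system there are arbitrarily large $k\in P$ such that $h(k)$ of its members are captured at level $k$.
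We omit $P$ when $P=\omega$.
\emph{Fully capturing} means $*$-capturing, and \emph{capturing} means $n$-capturing for all $n$.
\end{defi}

\begin{defi}
$\FCAp$ says that for every type and every compatible partition there is a scheme of that type which is fully capturing on each piece.
$\CAp$ says the same for capturing, for types with $n_k\to\infty$.
$\CA_n^d$ says the same for $n$-capturing, for partitions into $d$ pieces and types with $n_k\geq n$ for all large $k$.
$\FCA$ and $\CA$ are the cases of the partition with one piece.
\end{defi}

It is known that capturing points is enough (compare \cite{KL,CGT}).

\begin{lemma}\label{points}
Suppose that every uncountable $X\subseteq\omega_1$ contains, for some $l\in P$, $h(l)$ points captured at level $l$. Then $\F$ is $h$-capturing on $P$.
\end{lemma}
\begin{proof}
Given a $\Delta$-system $(s_\xi)$ with root $s$ and $k^*<\omega$, take $k$ and $D_\xi$ as in \eqref{refine}, and let $\beta_\xi=\max D_\xi$.
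Let $F\in\F_l$, with $l\in P$, capture points $\beta_{\xi_i}$ for $i<h(l)$.
Then $l>k$, since $\beta_{\xi_0}\notin D_{\xi_1}=(\beta_{\xi_1})_k$.
So $D_{\xi_i}$ is a $k$-face of $F_i$ and is the copy of $D_{\xi_0}$. Hence $s_{\xi_i}$ is the copy of $s_{\xi_0}$.
Finally $s\subseteq F_0\cap F_1=R(F)$, and a point of $s_{\xi_i}\cap R(F)$ is its own copy in every piece, so it belongs to $s$.
\end{proof}

\section{Transferring Construction Schemes}\label{transfer}

Fix two types, $\bar\tau=(\bar m_k,\bar n_k,\bar r_k)_k$ and $\tau=(m_l,n_l,r_l)_l$.
We will turn a scheme of type $\bar\tau$ into one of type $\tau$ by replacing each point with a growing block of points.
Pairs are ordered lexicographically.

\begin{defi}
A \emph{weight} of \emph{height} $k$ and \emph{level} $l$ is a function $w:\bar m_k\to\omega\setminus\{0\}$ with $\sum_xw(x)=m_l$.
For a set of ordinals $A$ of size $\bar m_k$ let
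$$A*w=\{(A(x),t):x<\bar m_k,\ t<w(x)\},$$
which has size $m_l$.
A weight $w'$ of height $K>k$ \emph{extends} $w$ if $A*w$ is an $l$-face of $\bar m_K*w'$ for every $k$-face $A$ of $\bar m_K$.
\end{defi}

Here faces of $\bar m_K$ refer to $\bar\tau$, and faces of $\bar m_K*w'$ refer to $\tau$. Extension is transitive.
The \emph{trivial weight} has height $0$, level $0$ and value $1$.

\begin{defi}
A \emph{demand} is a pair $(P,h)$, where $P$ is good for $\tau$ and $h(l)\leq n_l$ for all large $l$.
Let $w'$, of height $K$, extend $w$, of height $k$, and let $(A_j)_{j<N}$ be a $\Delta$-system of $k$-faces of $\bar m_K$.
We say that $w'$ \emph{serves} $(P,h)$ on $(A_j)_{j<N}$ if, for some $l'\in P$, an $l'$-face of $\bar m_K*w'$ captures $h(l')$ of the sets $A_j*w$.
\end{defi}

The next lemma is the combinatorial core of the paper. Note that the faces $A_j$ need not be captured in $\bar m_K$.

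\begin{lemma}\label{extension}
Let $w$ be a weight of height $k$, and let $\dem=((P_u,h_u))_{u<s}$ be a finite list of demands.
There is a number $N=N(w,\dem)$, depending only on $w$, $\dem$ and $\tau$, with the following property.
For every $K>k$ and every $\Delta$-system $(A_j)_{j<N}$ of $k$-faces of $\bar m_K$, some extension of $w$ of height $K$ serves all the demands of $\dem$ on $(A_j)_{j<N}$.

If all the $h_u$ are numbers, then $N=1+\sum_{u<s}(h_u-1)$, and the $u$-th demand can be served on the first $1+\sum_{v\leq u}(h_v-1)$ faces.
In particular, taking $s=0$, the weight $w$ has extensions of every height $K>k$.
\end{lemma}
\begin{proof}
Let $l$ be the level of $w$. For each $\varrho<\bar m_k$ put $c=\sum_{x<\varrho}w(x)<m_l$, and choose levels $l<l_0<\dots<l_{s-1}$ such that
$$l_u\in P_u,\qquad r_{l_u}=c,\qquad h_u(l_u)\leq n_{l_u}.$$
Let $N$ be the largest value of $1+\sum_u(h_u(l_u)-1)$ as $\varrho$ varies.
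Now let $K$ and $(A_j)$ be given, and use the levels chosen for the size $\varrho$ of the root.
Discarding some of the last faces, we may assume $N=1+\sum_u(h_u(l_u)-1)$.

For $y\in T=\bar m_K$ we compute $(y)_k$ and $\pos{y}{k}$ in the scheme of type $\bar\tau$ on $\omega$.
The \emph{block} of $y$ is $\{y\}\times w(\pos{y}{k})$. For $S\subseteq T$ let $\widehat S$ be the union of the blocks of the points of $S$.
Thus $\widehat A=A*w$ for every $k$-face $A$.
Call $S$ \emph{closed} if $(y)_k\subseteq S$ for all $y\in S$.
A \emph{placement} of a closed set $S$ in $m_L$, where $L\geq l$, is an increasing map $f:\widehat S\to m_L$ such that:
\begin{enumerate}[label=(\roman*)]
\item $f(0,0)=0$ if $0\in S$;
\item $f$ maps each block onto an interval;
\item for each $y\in S$, the set $f[\widehat{(y)_k}]$ is an initial segment of an $l$-face of $m_L$.
\end{enumerate}

We first place $S_0=\bigcup_jA_j$.
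Assign to $A_1,\ldots,A_{N-1}$ the pairs $(u,i)$ with $u<s$ and $1\leq i<h_u(l_u)$, in lexicographic order.
Let $f_0$ map $A_0*w$ increasingly onto $m_l$, and map $A_j*w$ increasingly onto $\varphi_{l_u,i}[m_l]$ when $A_j$ is assigned $(u,i)$.
These maps agree on the blocks of the root, which are mapped onto $c$.
The remaining parts of the sets $A_j*w$ are mapped onto intervals that increase with $j$.
So $f_0$ is a placement of $S_0$ in $m_{l_{s-1}}$ (in $m_l$ if $s=0$). Moreover,
\begin{equation}\label{initial}
m_{l_u}\text{ captures the sets }\varphi_{l_u,i}[m_l],\quad i<h_u(l_u).
\end{equation}

\begin{claim}
Let $f$ be a placement of a closed set $S\neq T$ in $m_L$, and let $y=\min(T\setminus S)$.
There are a placement $f'$ of $S\cup\{y\}$ in some $m_{L'}$ and an arrow $\psi:m_L\to m_{L'}$ such that $f'$ extends $\psi\circ f$.
\end{claim}
\begin{proof}
Let $C$ be the image under $f$ of the blocks of $(y)_k^-$. Note that $|C|+w(\pos{y}{k})\leq m_l$.
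We define $a\leq m_L$, $L_1\geq L$ and an interval $I\subseteq[a,m_{L_1})$ such that $C\subseteq a$ and $C\cup I$ is an $l$-face of $m_{L_1}$.

\textbf{Case 1:} $y=0$. Then $C=\emptyset$. Put $a=0$, $L_1=L$ and $I=m_l$.

\textbf{Case 2:} $y>0$. Let $a=f(z,0)$, where $z$ is the least point of $S$ above $y$, and let $a=m_L$ if there is no such point.
By (iii), $C$ is an initial segment of an $l$-face $E$ of $m_L$; if $C=\emptyset$ take any $l$-face.
Let $\mu=\min(E\setminus C)$. By Lemma~\ref{faces}(2) we may assume that $E\setminus C$ is an interval.
Choose $L_1>L$ with $r_{L_1}=\mu$, and let $I=\varphi_{L_1,1}[E\setminus C]$.
This is an interval with $\min I=m_{L_1-1}\geq m_L$, and $C\cup I=\varphi_{L_1,1}[E]$.

In both cases choose $L'>L_1$ with $r_{L'}=a$, and let $\psi=\varphi_{L',1}\rest m_L$.
This arrow fixes the images of the blocks below $y$, which lie below $a$.
It translates the images of the blocks above $y$ to positions $\geq m_{L'-1}\geq m_{L_1}$.
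Extend $\psi\circ f$ by putting $f'(y,t)=\min I+t$. Then $f'$ is increasing and satisfies (i) and (ii).
Condition (iii) holds for the points of $S$ because arrows map faces to faces, and for $y$ it is witnessed by $C\cup I$.
\end{proof}

Applying the claim repeatedly, we get a placement $f$ of $T$ in some $m_L$ that extends $\Psi\circ f_0$ for an arrow $\Psi$. Define
$$w'(y)=f(y+1,0)-f(y,0)\quad(y<\bar m_K),$$
where $f(\bar m_K,0)$ is read as $m_L$.
By (i) this is a weight of level $L$. The increasing bijection from $T*w'$ onto $m_L$ is $(y,t)\mapsto f(y,0)+t$, and by (ii) it extends $f$.
If $A$ is a $k$-face of $T$, then $A=(\max A)_k$, so $f[A*w]$ is an initial segment of an $l$-face.
It has size $m_l$, so it is that face. Hence $w'$ extends $w$.
By \eqref{initial}, the $l_u$-face $\Psi[m_{l_u}]$ captures the images of $A_0*w$ and of the sets $A_j*w$ that were assigned a pair $(u,i)$.
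So each demand is served as required.
\end{proof}

Let $\G$ be a scheme of type $\bar\tau$ on $\omega_1$.
A \emph{chain} is a sequence $(w_j)_{j<\omega}$ of weights, each extending the previous one. We write $k_j$ for the height of $w_j$.
We say that step $j$ \emph{catches} $Y\subseteq\omega_1$ for a demand if there are $B\in\G_{k_{j+1}}$, a $\Delta$-system $(A_i)_{i<N}$ of $k_j$-faces of $\bar m_{k_{j+1}}$, and $x<\bar m_{k_j}$ such that $w_{j+1}$ serves the demand on $(A_i)_{i<N}$ and the points $B(A_i(x))$, $i<N$, are distinct elements of $Y$.

\begin{lemma}\label{chain}
Let $(w_j)$ be a chain. The faces of the sets $A*w_j$, for $j<\omega$ and $A\in\G_{k_j}$, form a scheme $\F$ of type $\tau$ on a set of order type $\omega_1$.
If every uncountable $Y\subseteq\omega_1$ is caught for the demand $(P,h)$ at infinitely many steps, then $\F$ is $h$-capturing on $P$.
\end{lemma}
\begin{proof}
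Let $Z$ be the union of the sets $A*w_j$. Then $\omega_1\times\{0\}\subseteq Z\subseteq\omega_1\times\omega$, so $Z$ has order type $\omega_1$.
If $j<J$, $A\in\G_{k_j}$, $B\in\G_{k_J}$ and $A\subseteq B$, then $A$ is a face of $B$, and so $A*w_j$ is a face of $B*w_J$.
Since $\G$ is cofinal, Lemma~\ref{glue} applies.

Let $X\subseteq Z$ be uncountable.
There are $t,j_0<\omega$ and an uncountable $Y$ such that $Y\times\{t\}\subseteq X$ and $t<w_{j_0}(\pos{\alpha}{k_{j_0}})$ for all $\alpha\in Y$, where positions are computed in $\G$.
By the previous paragraph this inequality persists for all $j\geq j_0$.
Let step $j\geq j_0$ catch $Y$, with witnesses $B$, $(A_i)$ and $x$.
Then $t<w_j(x)$. The points $(B(A_i(x)),t)$ belong to $X$, are distinct, and occupy the same position in the sets $B[A_i]*w_j$.
For some $l'\in P$, an $l'$-face of $B*w_{j+1}$ captures $h(l')$ of these sets, and therefore it captures the corresponding points.
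Now apply Lemma~\ref{points}.
\end{proof}

\section{Capturing Construction Schemes from One Cohen Real}\label{cohen}

Our aim in this section is the following.

\begin{theoCohen}
For every $\kappa\geq1$, adding $\kappa$ Cohen reals forces $\FCAp$.
\end{theoCohen}

For a type in the ground model one can simply force a chain of weights.
A type in the extension may code the Cohen real itself, and the next lemma lets us handle such types too.

\begin{lemma}\label{delay}
Let $c\in\omega^\omega$ be Cohen over $V$, and let $f:\omega^{<\omega}\to\omega$ belong to $V[c]$.
There is $b\in\omega^\omega\cap V[c]$ such that for every $g:\omega^{<\omega}\times\omega\to\omega$ in $V$,
\begin{equation}\label{guess}
b(j)=g\bigl(b\rest j,f(b\rest j)\bigr)\quad\text{for infinitely many }j.
\end{equation}
\end{lemma}
\begin{proof}
We force with $\omega^{<\omega}$. Let $\dot f$ be a name for $f$ that every condition forces to be a function from $\omega^{<\omega}$ to $\omega$.
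Given $b\rest j$, let $t_j$ be the least integer, larger than all $t_i$ for $i<j$, such that $c\rest t_j$ decides $\dot f(b\rest j)$. Put $b(j)=c(t_j)$.
This recursion defines a name for $b$, and the condition $c\rest t_j$ decides $t_j$, $b\rest j$ and $f(b\rest j)$.

Suppose that $p$ forces the equality in \eqref{guess} to fail for all $j\geq j_0$.
Take a generic $c$ extending $p$, and $j\geq j_0$ with $t_j\geq|p|$.
Then the condition $(c\rest t_j)^\frown\langle g(b\rest j,f(b\rest j))\rangle$ extends $p$ and forces the equality at $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.cohen}]
Suppose first that $\kappa\leq\omega$, so that the extension has the form $V[c]$.
In $V$ fix a scheme $\G$ on $\omega_1$ of any type $\bar\tau$.
Fix also an enumeration $(I_a)_{a<\omega}$ of all pairs $(K,\vec A)$, where $\vec A$ is a finite sequence of subsets of $\bar m_K$.
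In $V[c]$ let $\tau$ be a type and let $(P_\ell)_{\ell<d}$ be a compatible partition.
Let $\dem_j$ list the demands $(P_\ell,*)$ with $\ell\leq j$ and $\ell<d$.

Working in $V[c]$, we define weights $w_s$ for $s\in\omega^{<\omega}$. Let $w_\emptyset$ be the trivial weight.
Given $w_s$, let $k_s$ be its height and let $N_s=N(w_s,\dem_{|s|})$.
If $I_a=(K,\vec A)$, where $K>k_s$ and $\vec A$ is a $\Delta$-system of $N_s$ many $k_s$-faces of $\bar m_K$, let $w_{s^\frown a}$ be an extension of $w_s$ of height $K$ that serves $\dem_{|s|}$ on $\vec A$.
Otherwise let $w_{s^\frown a}$ be any extension of $w_s$.
Let $f(s)$ code the pair $(k_s,N_s)$, and take $b$ from Lemma~\ref{delay}.
We show that the chain $(w_{b\rest j})_j$ satisfies the hypothesis of Lemma~\ref{chain} for each demand $(P_\ell,*)$.

Let $Y\subseteq\omega_1$ be uncountable. Since the forcing is countable, we may shrink $Y$ and assume $Y\in V$.
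Work in $V$, and let $k<\omega$ and $N\geq2$.
For each $\alpha\in Y$ choose a member of $\G_k$ containing $\alpha$.
By the $\Delta$-system lemma there are a $\Delta$-system $(D_i)_{i<N}$ in $\G_k$ and $x<\bar m_k$ such that the points $D_i(x)$ are distinct elements of $Y$.
Choose $K>k$ and $B\in\G_K$ containing all the $D_i$.
For every $s$, let the value of $g$ at $s$ and the code of $(k,N)$ be the index $a$ with
$$I_a=\bigl(K,(B^{-1}[D_i])_{i<N}\bigr).$$
The other values of $g$ are irrelevant.
Whenever the equality in \eqref{guess} holds at $j$, step $j$ catches $Y$ for every demand of $\dem_j$.
By Lemma~\ref{chain} there is a scheme of type $\tau$ in $V[c]$ that is fully capturing on each $P_\ell$.

Now let $\kappa$ be uncountable.
A given type and partition belong to the extension by countably many of the Cohen reals, and we have just found the required scheme there.
The rest of the forcing has precaliber $\aleph_1$, so it preserves the scheme, as in \cite[Section 2]{KL}.
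Indeed, let $p$ force that $\dot X\subseteq\omega_1$ is uncountable.
There are uncountably many $\alpha$ with conditions $p_\alpha\leq p$ forcing $\alpha\in\dot X$, and we may assume that these conditions are centered.
Any tuple of these points that is captured at a level in $P_\ell$ is forced into $\dot X$ by a common extension, and Lemma~\ref{points} applies.
\end{proof}

\section{The Hierarchies of Capturing and Capturing with Partitions}\label{hier}

We begin with the implications in Theorem~\ref{main.hier}.
In the next two proofs the chain starts with the trivial weight, and $w_k$ has height $k$.
We use the following observation. Let $w_{k+1}$ serve a demand on the first $N$ pieces of $\bar m_{k+1}$.
If $\G$ captures at least $N$ points of $Y$ at level $k+1$, then step $k$ catches $Y$ for that demand.

Call a type \emph{slow} if $r_{k+1}\leq r_k+1$ for all $k\geq1$.

\begin{prop}\label{fulltransfer}
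For every type $\tau$ and compatible partition $(P_\ell)_{\ell<d}$ there is a slow type $\bar\tau$, with $\bar n_k>k$, that has the following property.
If there is a fully capturing scheme of type $\bar\tau$, then there is a scheme of type $\tau$ that is fully capturing on each $P_\ell$.
\end{prop}
\begin{proof}
Let $(\bar r_k)_{k\geq1}$ be the sequence $0;\ 0,1;\ 0,1,2;\ldots$.
We will have $\bar r_k<k\leq\bar m_{k-1}$ however the numbers $\bar n_k\geq2$ are chosen.
We choose these numbers together with the chain.
Let $\dem_k$ list the demands $(P_\ell,*)$ with $\ell\leq k$ and $\ell<d$.
Given $w_k$, take $\bar n_{k+1}\geq\max\{k+2,N(w_k,\dem_k)\}$, and let $w_{k+1}$ serve $\dem_k$ on the first $N(w_k,\dem_k)$ pieces of $\bar m_{k+1}$.
If $\G$ is fully capturing of type $\bar\tau$, then every uncountable set is caught for each $(P_\ell,*)$ at infinitely many steps. Apply Lemma~\ref{chain}.
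\end{proof}

\begin{prop}\label{finitetransfer}
Let $\G$ be a scheme of any type $\bar\tau$.
\begin{enumerate}
\item If $\G$ is capturing, then $\CAp$ holds.
\item Let $q=\lfloor(N-1)/(n-1)\rfloor$ and $d\leq eq$. If $\G$ is $N$-capturing on each piece of a partition $(Q_i)_{i<e}$, then $\CA_n^d$ holds.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\tau$ and $(P_\ell)_{\ell<d}$ be a type and a partition as in the axiom to be proved.

(1) Enumerate the demands $(P_\ell,h)$, for $\ell<d$ and $2\leq h<\omega$, in a sequence of length $\omega$.
Let $h_u$ be the second entry of the $u$-th demand, and let $N_u=1+\sum_{v\leq u}(h_v-1)$.
By Lemma~\ref{extension} we can choose $w_{k+1}$ so that, whenever $N_u\leq\bar n_{k+1}$, it serves the $u$-th demand on the first $N_u$ pieces of $\bar m_{k+1}$.
Since $\G$ is $N_u$-capturing, Lemma~\ref{chain} applies to every demand.

(2) Write $d=\bigcup_{i<e}J_i$ with $|J_i|\leq q$.
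If $k+1\in Q_i$ and $\bar n_{k+1}\geq N$, let $w_{k+1}$ serve the demands $(P_\ell,n)$, $\ell\in J_i$, on the first $N$ pieces of $\bar m_{k+1}$.
This is possible because $1+q(n-1)\leq N$.
At the other steps take any extension. Again Lemma~\ref{chain} applies to every demand.
\end{proof}

For the consistency results we preserve one scheme while destroying others.
Let $\G$ be $N$-capturing on $Q$. A forcing $\PP$ \emph{respects} $(\G,N,Q)$ if, for every uncountable $X\subseteq\omega_1$ and every family $(p_\alpha)_{\alpha\in X}$ in $\PP$, there are $N$ points of $X$, captured by $\G$ at a level in $Q$, whose conditions $p_\alpha$ have a common extension.
Preservation arguments of the following kind appear in \cite{KL,thesis}.

\begin{lemma}\label{respect}
A forcing respects $(\G,N,Q)$ if and only if it is c.c.c. and forces that $\G$ is $N$-capturing on $Q$.
This property is preserved by finite support iterations.
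\end{lemma}
\begin{proof}
Suppose that $\PP$ respects $(\G,N,Q)$. Then $\PP$ is c.c.c.
If $p$ forces that $\dot X$ is uncountable, choose $p_\alpha\leq p$ forcing $\alpha\in\dot X$ for uncountably many $\alpha$.
We obtain an extension of $p$ that forces a captured tuple into $\dot X$, and Lemma~\ref{points} applies.
Conversely, if $\PP$ is c.c.c., then some condition forces that uncountably many of the $p_\alpha$ lie in the generic filter. Capturing in the extension then gives the required points.

The equivalence takes care of successor stages of an iteration.
At a limit stage $\lambda$ we may assume that the supports of the $p_\alpha$ pairwise meet in a fixed finite set, contained in some $\eta<\lambda$.
Apply the induction hypothesis to the conditions $p_\alpha\rest\eta$. Above $\eta$ the supports are disjoint, so the resulting conditions have a common extension.
\end{proof}

For a scheme $\HH$, let $\PP(\HH,h,P)$ consist of the finite sets $p\subseteq\omega_1$ that do not contain, for any $l\in P$, $h(l)$ points captured by $\HH$ at level $l$. It is ordered by reverse inclusion.
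This is a variant of the forcing $\PP_n$ of \cite{KL}.
All singletons are conditions. So if it is c.c.c., some condition forces that the union of the generic filter is uncountable.
Below that condition we add an uncountable set which witnesses, in every further extension preserving $\omega_1$, that $\HH$ is not $h$-capturing on $P$.

The bound in Theorem~\ref{main.hier}(3) comes from the following count.

\begin{lemma}\label{count}
Let $(D_j)_{j<N}$ be a $\Delta$-system in $\HH_k$.
\begin{enumerate}
\item If the sets $p_j\subseteq D_j$ are copies of each other, then any tuple in $\bigcup_jp_j$ that is captured at a level $\leq k$ lies in a single $p_j$.
\item There are at most $\lfloor(N-1)/(n-1)\rfloor$ levels $l>k$ at which $n$ points of $\bigcup_jD_j$ are captured.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\zeta\in p_j$ be the largest point of the tuple. The tuple lies in $(\zeta)_k\subseteq D_j$, and $p_{j'}\cap D_j\subseteq p_j$ for every $j'$.

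(2) Let $\mu_j$ be the first point of $D_j$ outside the root, and let $c_l$ be the number of distinct values among $\pos{\mu_j}{l}$, $j<N$.
Since $\pos{\mu_j}{l}$ determines $\pos{\mu_j}{l-1}$, we have $1\leq c_{l-1}\leq c_l\leq N$.

Suppose that $F\in\HH_l$, with $l>k$, captures points $\zeta_i\in D_{j_i}$ for $i<n$.
Then $(\zeta_i)_k$ is an initial segment of $D_{j_i}$ and is the copy in $F_i$ of $(\zeta_0)_k$.
So the $\zeta_i$ have the same position in the sets $D_{j_i}$.
As they are distinct, they lie outside the root and the $j_i$ are distinct.
It follows that $\mu_{j_i}$ is the copy in $F_i$ of $\mu_{j_0}$.
These $n$ distinct points therefore have the same position at level $l-1$ and different positions at level $l$.
Hence $c_l\geq c_{l-1}+n-1$, and the bound follows.
\end{proof}

\begin{lemma}\label{choice}
Let $\G$ be $N$-capturing on each $Q_i$, $i<e$. Let $q=\lfloor(N-1)/(n-1)\rfloor$, and assume that $eq$ is finite.
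For every scheme $\HH$ and all pairwise disjoint $P_0,\ldots,P_{eq}\subseteq\omega$ there is $\ell\leq eq$ such that $\PP(\HH,n,P_\ell)$ respects $(\G,N,Q_i)$ for all $i<e$.
\end{lemma}
\begin{proof}
Otherwise, for each $\ell\leq eq$ there are $i_\ell<e$ and a family $(p^\ell_\alpha)_{\alpha\in X_\ell}$ showing that $\PP(\HH,n,P_\ell)$ does not respect $(\G,N,Q_{i_\ell})$.
There is a set $J$ of $q+1$ indices $\ell$ with the same value $i_\ell=i$.
Choose $\alpha^\ell_\xi\in X_\ell$, for $\xi<\omega_1$ and $\ell\in J$, increasing with respect to the lexicographic order of the pairs $(\xi,\ell)$.
Let $p_{\xi,\ell}$ be the condition $p^\ell_\alpha$ for $\alpha=\alpha^\ell_\xi$.
Apply \eqref{refine} in $\HH$ to the sequences $(p_{\xi,\ell})_\xi$, $\ell\in J$, to get $k$, $\Gamma$ and $D_\xi\in\HH_k$.

There are $\xi_0<\dots<\xi_{N-1}$ in $\Gamma$ such that $\G$ captures the sets $\{\alpha^\ell_{\xi_j}:\ell\in J\}$, $j<N$, at a level in $Q_i$.
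For each $\ell\in J$ the points $\alpha^\ell_{\xi_j}$, $j<N$, are then captured at that level, so $\bigcup_{j<N}p_{\xi_j,\ell}$ is not a condition.
It therefore contains $n$ points captured by $\HH$ at a level in $P_\ell$, and this level exceeds $k$ by Lemma~\ref{count}(1).
We have found $q+1$ different levels, which contradicts Lemma~\ref{count}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.hier}]
Part (1) and the implication in (3) follow from Propositions~\ref{fulltransfer} and~\ref{finitetransfer}.
For the consistency statements we start from a model of $2^{\aleph_1}=\aleph_2$ and $\FCAp$, obtained by adding a Cohen real to a model of GCH.

To finish (3), let $q=\lfloor(N-1)/(n-1)\rfloor$ and $d>eq$, so that $eq$ is finite.
Fix a scheme $\G$ that is $N$-capturing on each piece of a partition $(Q_i)_{i<e}$.
We perform a finite support iteration of length $\omega_2$.
At each stage, bookkeeping gives a scheme $\HH$ and disjoint sets $P_0,\ldots,P_{eq}$.
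We force with the poset $\PP(\HH,n,P_\ell)$ supplied by Lemma~\ref{choice}, below a condition that makes the generic set uncountable.
By Lemma~\ref{respect}, the iteration is c.c.c. and $\G$ remains $N$-capturing on each $Q_i$ at every stage.
The iterands have size $\aleph_1$, so the bookkeeping can handle every $\HH$ and $P_0,\ldots,P_{eq}$ of the final model.
In that model no scheme is $n$-capturing on $eq+1$ disjoint sets, and so $\CA_n^d$ fails.
On the other hand $\CA_N^e$ holds, by Proposition~\ref{finitetransfer}(2) with $N$ and $e$ in place of $n$ and $d$.

For (2), let $\G$ be capturing and let $\HH$ be a scheme whose type has $n_l\to\infty$.
We claim that $\PP(\HH,*,\omega)$ respects $(\G,N,\omega)$ for every $N$.
Given uncountably many conditions, apply \eqref{refine} in $\HH$ with $k$ so large that $n_l>N$ for all $l>k$.
By Lemma~\ref{count}, with $n=N+1$, the union of any $N$ of the remaining conditions is a condition.
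As $\G$ is $N$-capturing, the claim follows.
Now iterate these posets as above, for all such $\HH$.
In the final model no scheme with $n_l\to\infty$ is fully capturing, while $\G$ is still capturing. Hence $\CAp$ holds by Proposition~\ref{finitetransfer}(1).
\end{proof}

\section{Full Capturing from a Parametrized Diamond}\label{diamond}

We recall the principle $\dnon$ from \cite{MHD}.
Let $\Phi$ assign to each element of $2^{<\omega_1}$ a code for a meager subset of $\omega^\omega$, in such a way that $\Phi\rest2^\delta$ is Borel for every $\delta<\omega_1$.
The principle says that for every such $\Phi$ there is a sequence $(z_\delta)_{\delta<\omega_1}$ in $\omega^\omega$ such that, for each $f\in2^{\omega_1}$, the set $\{\delta:z_\delta\notin\Phi(f\rest\delta)\}$ is stationary.

\begin{theoDiamond}
$\dnon$ implies $\FCAp$.
\end{theoDiamond}

By Proposition~\ref{fulltransfer} it is enough to build a fully capturing scheme of a given slow type, which we now fix.
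We extend schemes from $\delta$ to $\delta+\omega$, and we obtain full capturing by lengthening a maximal captured tuple.
Both ideas come from the constructions under $\diamondsuit$ in \cite{todor,CGT,thesis}.
The difference is that later stages will know nothing about the set considered at stage $\delta$.
Slowness allows us to do all the work at stage $\delta$ itself.

A scheme $\F$ on a limit ordinal $\delta$ is \emph{rich} if, for every finite $S\subseteq\delta$ and every $\alpha<\delta$, there is $F\in\F$ with
\begin{equation}\label{rich}
S\cup\{\alpha\}\subseteq F_0\quad\text{and}\quad R(F)=F_0\cap\alpha.
\end{equation}
By enlarging $S$ we can make the level of $F$ arbitrarily large.
The scheme on $\omega$ is rich: take $F=m_l$ with $l$ large and $r_l=\alpha$.

Let $\F$ be a rich scheme on a countable limit ordinal $\delta$.
A \emph{condition} is a pair $(k,A)$ such that $A=(\beta)_k^-$ for some $\beta<\delta$, which we call a \emph{witness}.
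Put $(l,B)\leq(k,A)$ if $l\geq k$ and some witness of $(l,B)$, and hence every one, is a witness of $(k,A)$. Let
$$E(k,A)=A\cup[\delta,\delta+(m_k-|A|)).$$
A condition $(k,A)$ is \emph{safe} if $k\geq1$ and $|A|>r_k$.

\begin{lemma}\label{conditions}
Let $(k,A)$ be a condition.
\begin{enumerate}
\item If $(l,B)\leq(k,A)$, then $E(k,A)$ is a face of $E(l,B)$.
\item For every finite $S\subseteq\delta$ there are safe conditions $(l,B)\leq(k,A)$, with $l$ arbitrarily large, such that $S\subseteq B$.
\item For every finite $S\subseteq\delta+\omega$ and $\alpha<\delta+\omega$ there is $(l,B)\leq(k,A)$ such that the set $E(l,B)$ satisfies \eqref{rich} in place of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\beta\in F\in\F_l$ be a witness of $(l,B)$.
By Lemma~\ref{faces}(2), $F$ has a $k$-face that consists of $A$ followed by an interval of $F$ starting at $\beta$. Its copy in $E(l,B)$ is $E(k,A)$.

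(2) Let $\beta$ be a witness of $(k,A)$. Take $F\in\F_l$, with $l>k$ large, such that $S\cup(\beta)_k\subseteq F_0$ and $R(F)=F_0\cap\beta$.
The copy of $\beta$ in $F_1$ is a witness of both $(k,A)$ and $(l,F_0)$, and $|F_0|>r_l$.

(3) By (2) we may assume $(S\cup\{\alpha\})\cap\delta\subseteq A$. Let $\beta$ be a witness, and choose $t$ with $S\cup\{\alpha\}\subseteq\delta+t$.
Put $\alpha'=\alpha$ if $\alpha<\delta$, and $\alpha'=\beta+u$ if $\alpha=\delta+u$.
Take $F\in\F_l$, with $l>k$, such that $A\cup[\beta,\beta+t]\subseteq F_0$ and $R(F)=F_0\cap\alpha'$. Let $B=(\beta)_l^-$.
The increasing bijection from $F$ to $E(l,B)$ fixes $A$ pointwise and sends $\beta+u$ to $\delta+u$ for $u\leq t$. So $E(l,B)$ is as required.
\end{proof}

Consider a descending sequence of conditions $(k_j,A_j)$ that meets all the requirements in (3).
By Lemma~\ref{glue}, the faces of the sets $E(k_j,A_j)$ form a rich scheme $\F'$ on $\delta+\omega$, and in this scheme $(\delta)^-_{k_j}=A_j$.
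Every $E\in\F$ is contained in some $A_j$, which is an initial segment both of a member of $\F_{k_j}$ and of $E(k_j,A_j)$. Hence $E\in\F'$.
Conversely, a member of $\F'$ contained in $\delta$ lies in a member of $\F$, so it is a face of that member.
Thus $\F$ consists exactly of the members of $\F'$ that are contained in $\delta$.

We now describe the dense sets that produce capturing.
An extension $(l,B)\leq(k,A)$ is \emph{rigid} if its witnesses are free at every level in $(k,l]$.

\begin{defi}\label{candidate}
Let $X\subseteq\delta$, let $p=(k,A)$ be safe, and let $t<m_k-|A|$ and $l>k$.
Given $\beta$, choose $F\in\F_l$ containing it and put $x=\pos{\beta}{l-1}$.
We call $\beta$ a \emph{$(p,t,l)$-candidate} for $X$ if:
\begin{enumerate}[label=(\alph*)]
\item $(\beta)_k^-=A$, and $\beta$ is free at every level in $(k,l]$;
\item $x>r_l$ and $A\subseteq R(F)$;
\item $F_i(x+t)\in X$ for all $i<\Xi_\beta(l)$.
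\end{enumerate}
If $\Xi_\beta(l)$ is as large as possible among the $(p,t,l)$-candidates $\beta<\delta$, we call the condition $(l,(\beta)_l^-)$ a \emph{$t$-seal} of $p$.
\end{defi}

Here $x+t<m_{l-1}$, because $m_j-\pos{\beta}{j}$ is nondecreasing in $j$.
The points in (c) lie below $\beta$, so being a candidate depends only on $(\beta)_l^-$.
Every $t$-seal of $p$ is a safe rigid extension of $p$.

\begin{lemma}\label{seal}
Every safe condition $p=(k,A)$ has a $t$-seal for each $t<m_k-|A|$.
\end{lemma}
\begin{proof}
We first show that a safe condition $(j,B)$ has a safe rigid extension of level $j+1$.
Let $\beta\in F\in\F_{j+1}$ be a witness of $(j,B)$.
By slowness $|B|\geq r_j+1\geq r_{j+1}$, so $\beta$ is free at level $j+1$.
If $|B|>r_{j+1}$, take $(j+1,(\beta)^-_{j+1})$.
Otherwise $B=R(F)$, and we take $(j+1,F_0)$, which is witnessed by $F_1(r_{j+1})$.

So there are safe conditions $(j,B_j)$ for $j\geq k$, starting with $p$, each a rigid extension of the previous one.
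Let $a=\max A$, so that $A=(a)_k$.
Applying richness to $\{a\}$ and $a+1$, we find arbitrarily large levels $l$ with $r_l=|(a)_l|=|(a)_{l-1}|$.
Take two of them, with $k<l'<l$.
Since $|B_{l'}|>r_{l'}=|(a)_{l'}|$, the set $B_{l'}$ has a point above $a$, and so does $B_{l-1}$.
Thus $x=|B_{l-1}|>|(a)_{l-1}|=r_l$.
Let $F\in\F_l$ contain a witness of $(l,B_l)$. Then $R(F)=(a)_l\supseteq A$.
The copy $F_0(x)$ of this witness satisfies (a) and (b), and it satisfies (c) vacuously.
So $(p,t,l)$-candidates exist, and one of them has $\Xi_\beta(l)$ maximal.
\end{proof}

For $X\subseteq\delta$ and $k^*<\omega$ let $D(X,k^*)$ be the set of last terms of sequences
\begin{equation}\label{sealing}
p_0\geq p_1\geq\dots\geq p_T,
\end{equation}
where $p_0=(k,A)$ is safe, $k\geq k^*$, $T=m_k-|A|$, and $p_{t+1}$ is a $t$-seal of $p_t$ for each $t<T$.
The quantity $m_k-|A|$ does not decrease when a condition is extended.
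So $D(X,k^*)$ is dense, by Lemmas~\ref{conditions}(2) and~\ref{seal}.

\begin{proof}[Proof of Theorem~\ref{main.diamond}]
For each countable limit $\delta$ fix enumerations, in type $\omega$, of $\omega\times[\delta]^{<\omega}$ and of the requirements in Lemma~\ref{conditions}(3).
Given a rich scheme $\F$ on $\delta$ and $z\in\omega^\omega$, define conditions as follows.
Let $q_0=(0,\emptyset)$. Let $q_{2j+1}$ be the first extension of $q_{2j}$ that meets the $j$-th requirement, and let $q_{2j+2}$ be the $z(j)$-th extension of $q_{2j+1}$.
Let $\F^z$ be the resulting rich scheme on $\delta+\omega$.

If $D$ is a dense set of conditions, the set of $z$ for which some $q_j$ lies in $D$ is dense and open.
So for $X\subseteq\delta$ the set
$$\Phi(\F,X)=\{z:\text{for some }k^*,\text{ no }q_j\text{ lies in }D(X,k^*)\}$$
is meager. It has a code that is arithmetical in $(\F,X)$, relative to the fixed enumerations.
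Use a bijection between $\omega_1$ and the disjoint union of $[\omega_1]^{<\omega}$ and $\omega_1$ to code pairs $(\F,X)$.
For a club of $\delta$, the restriction of the code to $\delta$ is the code of the restriction of the pair to $\delta$.
Assigning the empty set to all other arguments, we can regard $\Phi$ as a Borel map on $2^{<\omega_1}$.
Let $(z_\delta)$ be given by $\dnon$.

Starting with the scheme on $\omega$, pass from the scheme on $\delta$ to its extension by $z_\delta$, and take unions at limits of limit ordinals.
This defines a scheme $\F$ on $\omega_1$. We write $\F\rest\delta$ for its restriction to $\delta$.

Let $X\subseteq\omega_1$ be uncountable.
Choose a countable $M\prec H(\omega_2)$ containing $\F$ and $X$ such that $\delta=M\cap\omega_1$ satisfies $z_\delta\notin\Phi(\F\rest\delta,X\cap\delta)$.
Pick $\gamma\in X\setminus\delta$ and $k^*$ with $\delta\in(\gamma)_{k^*}$.
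The sequence of conditions used at stage $\delta$ meets $D(X\cap\delta,k^*)$.
So there is a sequence as in \eqref{sealing}, say $p_u=(k_u,A_u)$ for $u\leq T$, such that $(\delta)^-_{k_u}=A_u$ for every $u$.
By rigidity, $\delta$ is free at all levels in $(k_0,k_T]$.

If $\delta\in(\gamma)_{j-1}$ and $\delta$ is free at level $j$, then $\delta$ and $\gamma$ lie in the same piece of a member of $\F_j$, outside its root.
Their positions therefore change by the same amount from level $j-1$ to level $j$.
It follows that
$$t=\pos{\gamma}{j}-\pos{\delta}{j}$$
is constant for $k_0\leq j\leq k_T$. Also $t<m_{k_0}-|A_0|=T$.

Let $l=k_{t+1}$, $x=\pos{\delta}{l-1}$ and $i=\Xi_\delta(l)$, and let $F\in\F_l$ contain $\gamma$.
Definition~\ref{candidate} also makes sense for $\F$ and $X$, and below $\delta$ it agrees with the definition for $\F\rest\delta$ and $X\cap\delta$.
Since $p_{t+1}$ is a $t$-seal of $p_t$, the ordinal $\delta$ is a $(p_t,t,l)$-candidate for $X$, and no such candidate $\beta<\delta$ has $\Xi_\beta(l)>i$.
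Moreover $\gamma=F_i(x+t)$. Together with (c), this gives
$$F_{i'}(x+t)\in X\quad\text{for all }i'\leq i.$$
If $i<n_l-1$, then $\beta=F_{i+1}(x)$ is a $(p_t,t,l)$-candidate with $\Xi_\beta(l)=i+1$.
Indeed, it is a copy of $\delta$ and $A_t\subseteq R(F)$, so (a) and (b) hold, and (c) has just been checked.
By elementarity there is such a candidate below $\delta$, which is impossible.
Hence $i=n_l-1$, and $F$ captures the $n_l$ points $F_{i'}(x+t)$ of $X$.
By Lemma~\ref{points}, $\F$ is fully capturing. Proposition~\ref{fulltransfer} now gives $\FCAp$.
\end{proof}

By Proposition~\ref{finitetransfer}, the axioms $\CA$ and $\CA_n^d$ follow from their instances for a single type.
Our proof that $\FCA$ implies $\FCAp$ uses types that grow arbitrarily fast, and we do not know whether one fully capturing scheme with $n_k\to\infty$ already implies $\FCA$.

\end{document}
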